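# Bayesian comparison of direct detection experiments marginalized over all halos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian comparisons of dark matter direct detection experiments usually integrate over a few halo parameters, and their verdict on compatibility can disagree with goodness of fit. We integrate over all velocity distributions and determine how much data is needed to remove this disagreement. With a gamma process prior, the evidence of any set of unbinned experiments has a closed form. For ideal detectors and smooth halos we prove that its logarithmic Occam factor grows with the exposure $N$ as $N^{1/3}(\ln N)^{2/3}$, and we compute the coefficient. Firstly, this volume effect can rank exothermic above elastic above inelastic scattering with diverging odds, whichever of them produced the data. We identify the priors that avoid this. Secondly, a discrepancy of $z$ standard deviations gives $\ln\mathcal R\simeq\Omega-z^2/2$ for the evidence ratio and $\ln S\simeq\Omega/3-z^2/2$ for the suspiciousness, with an explicit diverging $\Omega$. Both tests need an exposure of order $\epsilon^{-3}\ln(1/\epsilon)$ to reveal a relative mismatch $\epsilon$. Lastly, we construct a Bayes factor in which the halo prior cancels. It controls false alarms for every halo, is optimal at leading order, and needs an exposure $\epsilon^{-2}$, up to an iterated logarithm.

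## 1. Introduction

Direct searches look for nuclear recoils induced by the dark matter of the Galactic halo. When one detector reports an excess, the first question is whether the others agree. The answer depends on the local velocity distribution, which has never been measured.

Arina [1] studied this question with Bayesian methods, marginalizing over parametric isotropic halos. That analysis moderately disfavored inelastic and exothermic scattering, mainly because of CoGeNT. It found the Bayes factor inconclusive about the compatibility of XENON100 with the hints of detection, while a likelihood ratio indicated a tension of $2\sigma$ or more. The disagreement was recognized as an instance of Lindley's paradox, to be settled by further data.

Later work has followed two routes. The first removes the halo by mapping or profiling [2–4], and calibrates the parameter goodness of fit [5] with simulations at the best fit halo. The second keeps a prior. Fowlie introduced nonparametric priors [6] and marginalized one of them exactly for a counting experiment [7]. Recent studies bound departures from a reference halo [8] or train inference networks on several halo models [9], and global fits continue to compare DAMA with null searches [10]. In cosmology, meanwhile, the evidence ratio [11] has been refined into the suspiciousness [12], which subtracts the prior volume. To our knowledge, neither statistic has been analyzed with the halo left entirely free.

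Statistics supplies the tools. Gamma process priors for monotone rates go back to [13], and their representation by sums over partitions to [14, 15]. For Dirichlet mixture priors on monotone rates, the posterior is known to contract at rate $(\ln N/N)^{1/3}$ [16, 17]. Bounds on the evidence of Dirichlet mixtures were obtained in [18]. Such bounds do not decide a compatibility test, which subtracts log-evidences of the same order. We need the leading constant, and obtaining it is our main technical step.

The paper proceeds as follows. Secs. 2 and 3 set up the statistical tools, the rates and the prior. Sec. 4 gives the evidence and its behavior at large exposure. Sec. 5 deals with model comparison and Sec. 6 with compatibility. We conclude in Sec. 7, and Appendix A contains the longer proofs.

## 2. Elements of Bayesian statistics

### 2.1 Evidence and model comparison

The evidence $Z=\mathbb E[\mathcal L]$ is the prior average of the likelihood, and a Bayes factor $B$ is a ratio of two evidences. On Jeffreys' scale as used in [1], $|\ln B|=1$, $2.5$ and $5$ mark the onset of weak, moderate and strong evidence. Posterior averages are written $\langle\cdot\rangle$.

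### 2.2 Tests of compatibility

Consider independent experiments $k=1,\dots,J$ with joint likelihood $\mathcal L=\prod_k\mathcal L_k$. The evidence ratio, the suspiciousness and the parameter goodness of fit are

$$
\mathcal R=\frac{Z}{\prod_kZ_k},\qquad
\ln S=\langle\ln\mathcal L\rangle-\sum_k\langle\ln\mathcal L_k\rangle_k,\qquad
\chi^2_{\rm PG}=2\ln\frac{\prod_k\sup\mathcal L_k}{\sup\mathcal L}. \tag{1}
$$

The index $k$ on $Z_k$ and $\langle\cdot\rangle_k$ refers to the analysis of experiment $k$ alone. Negative values of $\ln\mathcal R$ or $\ln S$ signal tension.

## 3. Direct detection rate and halo prior

### 3.1 Scattering scenarios and likelihood

Let $f(v)$ be the speed distribution in the laboratory frame. For spin-independent scattering we collect the halo and the cross-section into

$$
G(dv)=\frac{\rho_\odot\sigma_n^{\rm SI}}{2m_{\rm DM}\mu_n^2}\,\frac{f(v)}{v}\,dv,\qquad \eta(v)=G([v,\infty)),
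$$

where $\mu_n$ is the dark matter–nucleon reduced mass. The recoil spectrum is $\eta(v_{\min}(E))$ times a known nuclear factor, which depends on $f_n/f_p$. For a target of mass $M$, reduced mass $\mu$ and mass splitting $\delta$,

$$
v_{\min}(E)=\sqrt{\frac{ME}{2\mu^2}}\;\Big|1+\frac{E_\delta}{E}\Big|,\qquad E_\delta=\frac{\mu\delta}{M}. \tag{2}
$$

Elastic, inelastic and exothermic scattering correspond to $\delta=0$, $\delta>0$ and $\delta<0$.

Let $x$ label a detector together with its measured energy, and let $N$ be an overall exposure factor. The events $x_1,\dots,x_n$ form a Poisson process of intensity $N\lambda_G$, so that

$$
\lambda_G(x)=b(x)+\int H(x,v)\,G(dv),\qquad
\mathcal L(G)=e^{-N\int\lambda_G}\prod_{i=1}^n\lambda_G(x_i). \tag{3}
$$

The background $b$ is taken as known. The response $H\ge0$ includes the relative exposures, efficiencies and resolutions. We assume that $H$ and $W(v)=\int H(x,v)\,dx$ are bounded.

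We call a detector *ideal* if it has one nuclide, perfect resolution, and a window on which $v_{\min}$ increases with energy. We can then label its events by $v=v_{\min}$, and its rate is

$$
b_k(v)+w_k(v)\,\eta(v),\qquad v\in V_k. \tag{4}
$$

### 3.2 Discussion on the halo prior

We take $G$ to be a gamma process with a finite shape measure $a$, in units where its scale is one. It is a sum of streams, $G=\sum_jy_j\delta_{v_j}$, whose pairs $(v_j,y_j)$ form a Poisson process of intensity $a(dv)\,e^{-y}dy/y$. Equivalently,

$$
\mathbb E\,e^{-\int u\,dG}=\exp\Big[-\int\ln(1+u)\,da\Big]. \tag{5}
$$

The prior mean of $G$ is $a$. Its shape follows a Dirichlet process, and its normalization, which contains the cross-section, is gamma distributed. Every halo carried by the support of $a$ lies in the weak support of this prior.

## 4. The evidence marginalized over all halos

### 4.1 Closed form

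For any response and any number of experiments,

$$
Z=\exp\Big[-N\!\int b-\int\ln(1+NW)\,da\Big]\sum_{P}\prod_{C\in P}c_C, \tag{6}
$$

where $P$ runs over the partitions of the events and

$$
c_C=(|C|-1)!\int\frac{\prod_{i\in C}H(x_i,v)}{(1+NW(v))^{|C|}}\,a(dv)+
\begin{cases}b(x_i),&C=\{i\},\\0,&|C|>1.\end{cases}
$$

To see this, set $u=NW-\sum_it_iH(x_i,\cdot)$ in Eq. (5), multiply by $\exp[-N\int b+\sum_it_ib(x_i)]$, and differentiate once in each $t_i$ at zero. This is the formula of Lo and Weng [14] with a background included. For the three CDMS-Si events the sum has five terms.

For ideal detectors the sum takes only $O(n^3)$ arithmetic operations. Reweighting the prior by $e^{-N\int W dG}$ leaves the increments of $G$ independent, with cumulants $(r-1)!\int(1+NW)^{-r}da$. Let $m_r$ be the reweighted mean of $\eta(v)^r$ times the rates of all events above $v$. Start from $m_r=\delta_{r0}$ and lower $v$:

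- across a gap between events whose increment has moments $\mu_s$, replace $m_r$ by $\sum_s\binom rs\mu_sm_{r-s}$;
- at an event, replace $m_r$ by $b_km_r+w_km_{r+1}$.

The final $m_0$ is the sum in Eq. (6).

### 4.2 Behavior at large exposure

We fix the particle parameters and make three assumptions.

1. The detectors are ideal. The windows $V_k$ are compact intervals whose union $V$ is an interval, and $b_k,w_k$ are positive and $C^1$ on $V_k$.
2. The measure $a$ has a positive continuous density on $V$ and positive mass above $V$.
3. The data of experiment $k$ are generated by $\eta_k=\eta_0+\epsilon d_k$. Here $\eta_0,d_k\in C^1(V)$ are fixed, $\eta_0>0$, $\eta_0'<0$, and $0\le\epsilon=\epsilon_N\to0$ as $N\to\infty$.

Compatible experiments have $\epsilon=0$. A mistaken normalization, for instance from a wrong $f_n/f_p$, corresponds to $d_k\propto\eta_0$ with detector-dependent coefficients.

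The information densities are $I_k=w_k^2/(b_k+w_k\eta_0)$ on $V_k$, and zero elsewhere. We set $I=\sum_kI_k$ and $\bar d=\sum_kI_kd_k/I$, and define

$$
z^2=N\epsilon^2\Delta,\qquad \Delta=\sum_k\int I_k\,(d_k-\bar d)^2\,dv, \tag{7}
$$

$$
\nu=\Big(\frac{N I\,\eta_0'^{\,2}}{4\ln N}\Big)^{1/3},\qquad
F[I]=\frac{\ln N}{2}\int\nu\,dv=\frac{N^{1/3}(\ln N)^{2/3}}{2^{5/3}}\int\big(I\eta_0'^{\,2}\big)^{1/3}dv. \tag{8}
$$

Thus $z$ is the discrepancy, in standard deviations, that no common halo can absorb. Errors are measured against $T=N^{1/3}(\ln N)^{2/3}+N\epsilon^2$. We write $o_P(T)$ for a term whose ratio to $T$ tends to zero in probability.

**Theorem 1.** *Let $\mathcal L_*=\prod_k\mathcal L_k(\eta_k)$. Under assumptions 1–3,*

$$
\ln\frac{Z}{\mathcal L_*}=-F[I]-\frac{z^2}{2}+o_P(T),\qquad
\Big\langle\ln\frac{\mathcal L}{\mathcal L_*}\Big\rangle=-\frac{F[I]}{3}-\frac{z^2}{2}+o_P(T),
$$

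*and $\sup\ln(\mathcal L/\mathcal L_*)=-z^2/2+o_P(T)$, where the supremum is over all halos.*

The proof is in Appendix A. It shows that the leading term comes from staircases with $\nu$ steps per unit velocity. Each step costs $\frac13\ln N$ in prior volume, and a further $\frac16\ln N$ because a staircase fits a smooth curve imperfectly.

## 5. Model comparison with a free halo

### 5.1 Can a single target rank the scattering scenarios?

The shape measure does not appear in Theorem 1. It enters at a smaller order, which still diverges.

**Theorem 2.** *Take $\epsilon=0$. Let $a$ and $\tilde a$ satisfy assumption 2, with evidences $Z$ and $\tilde Z$. Then*

$$
\ln\frac{\tilde Z}{Z}=\int_V\nu\,\ln\frac{\tilde a(v)}{a(v)}\,dv+o_P\big((N/\ln N)^{1/3}\big). \tag{9}
$$

*The error is uniform when $\ln\tilde a$ ranges over a compact subset of $C(V)$ and the logarithm of its mass above $V$ stays bounded.*

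Consider one ideal detector whose threshold exceeds $|E_\delta|$, and use the same prior on $G$ in every scenario. Elastic, inelastic and exothermic scattering then allow exactly the same spectra, because $\eta(v_{\min}(E))$ can be any nonincreasing function. Their maximum likelihoods coincide.

With $E$ as the coordinate, the scenarios differ only in the shape measure, whose density is $a(v_{\min})\,dv_{\min}/dE$. Let $v_\delta(E)$ denote Eq. (2) at fixed mass. Theorem 2 gives the Bayes factor against elastic scattering:

$$
\ln B_{\delta}=\int\nu(E)\,\ln\Big[\Big(1-\frac{E_\delta}{E}\Big)\frac{a(v_\delta(E))}{a(v_{0}(E))}\Big]dE+o_P\big((N/\ln N)^{1/3}\big). \tag{10}
$$

Suppose that $a(v)$ is nonincreasing over the speeds involved. This covers flat priors, log-priors and Maxwellian tails. The bracket is then larger than one for $\delta<0$ and smaller than one for $\delta>0$. Hence **exothermic scattering is favored over elastic, and elastic over inelastic, with diverging odds, whichever scenario generated the data.**

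The mass suffers from the same effect. For elastic scattering and flat $a(v)$, the density in $E$ is proportional to $1/\mu$. By the uniformity in Theorem 2, the posterior of $m_{\rm DM}$ collapses onto the lower end of any compact prior range, although the profile likelihood is flat.

### 5.2 Sensitivity analysis

The effect disappears if the shape measure, including its mass above the window, is fixed in recoil energy and then mapped to velocity within each scenario. The scenarios then have identical evidences for every data set.

Equality of the densities in $E$ is also necessary. If they differ, their log-ratio has a fixed nonzero sign on some interval. Choose $\eta_0$ with a sufficiently small slope outside that interval. The integral in Eq. (9) then has a nonzero coefficient, and $|\ln B|$ diverges. Within this family of priors, a single target gives bounded odds for all smooth halos only if the densities agree.

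## 6. Compatibility between experiments

### 6.1 Do more data resolve Lindley's paradox?

We apply Theorem 1 to the joint fit and to each experiment separately. The factor $\mathcal L_*$ cancels in Eq. (1), which proves the following.

**Theorem 3.** *Under assumptions 1–3, and up to terms $o_P(T)$,*

$$
\ln\mathcal R=\Omega-\frac{z^2}{2},\qquad \ln S=\frac{\Omega}{3}-\frac{z^2}{2},\qquad \chi^2_{\rm PG}=z^2, \tag{11}
$$

*where*

$$
\Omega=\frac{N^{1/3}(\ln N)^{2/3}}{2^{5/3}}\int|\eta_0'|^{2/3}\Big[\sum_kI_k^{1/3}-\Big(\sum_kI_k\Big)^{1/3}\Big]dv. \tag{12}
$$

The coefficient in Eq. (12) is positive whenever two windows overlap in an interval. Both Bayesian tests therefore recognize compatible data correctly. However, $\mathcal R$ also gives strong evidence *for* compatibility up to $z\simeq\sqrt{2\Omega}$, a threshold that grows as $N^{1/6}(\ln N)^{1/3}$. The suspiciousness removes the prior volume of the steps but keeps their misfit. It retains exactly one third of $\Omega$, so its threshold is lower only by a factor $\sqrt3$.

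Write $\Omega=\omega N^{1/3}(\ln N)^{2/3}$ and assume $\Delta>0$. For a small mismatch $\epsilon$, the sign of $\ln\mathcal R$ changes at

$$
\frac{N}{\ln N}\simeq\Big(\frac{2\omega}{\Delta}\Big)^{3/2}\epsilon^{-3}. \tag{13}
$$

The sign of $\ln S$ changes at $3^{-3/2}$ times this value.

As an illustration, take two identical detectors with constant efficiency and negligible background. Let each record $n$ events from an exponential spectrum spanning three e-folds. Equation (12) becomes $\Omega\simeq0.45\,n^{1/3}(\ln n)^{2/3}$. For $n=10^3$ the thresholds are $5.7\sigma$ for $\mathcal R$ and $3.3\sigma$ for $S$. These numbers evaluate the leading term only, and the corrections may be sizable.

Improving only a null experiment has a limited effect. A background-free detector with no events enters Eq. (6) through $W$ alone. Suppose that it is sensitive to every speed to which the hint responds, and let its exposure diverge. By dominated convergence the integrals in $c_C$ vanish, and $\mathcal R\to\mathcal L_{\rm hint}(0)/Z_{\rm hint}$. The evidence against compatibility thus saturates at the evidence for the hint itself.

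### 6.2 A Bayes factor in which the halo prior cancels

The term $\Omega$ arises because the alternative hypothesis pays for one halo per experiment. We now let both hypotheses share a single halo. Under the alternative, the rate is distorted to $(1+\varphi)\lambda_G$, where $\varphi>-1$ is bounded and satisfies

$$
\int\varphi(x)H(x,v)\,dx\le0\quad\text{for every }v. \tag{14}
$$

Given a prior $\varpi$ on countably many such functions, chosen before seeing the data, we define

$$
\mathcal B=\sum_\varphi\varpi(\varphi)\,\mathcal B_\varphi,\qquad
\mathcal B_\varphi=e^{-N\int\varphi b}\prod_{i=1}^n\big(1+\varphi(x_i)\big). \tag{15}
$$

Large values count against compatibility. The construction adapts tests of convex Poisson hypotheses [19] and mixtures of test martingales [20]. Its role here is to show that the loss in Theorem 3 can be avoided entirely.

For ideal detectors we use the following prior. Choose a sequence of bounded tuples $\psi^{(j)}=(\psi^{(j)}_1,\dots,\psi^{(j)}_J)$ that is dense in $L^2$ among those with $\psi_k$ supported on $V_k$ and $\sum_k\psi_k=0$. For $i,j\ge1$, give weight proportional to $i^{-2}2^{-j}$ to

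$$
\varphi_k=2^{-i}\psi^{(j)}_k/w_k, \tag{16}
$$

omitting the terms with $\sup|\varphi|>1/2$. These functions satisfy Eq. (14) with equality.

**Theorem 4.**

*(i) For any response and any proper halo prior, the Bayes factor of the distorted against the undistorted model is at least $\mathcal B$. It equals $\mathcal B$ when Eq. (14) holds with equality.*

*(ii) For any response and any true halo common to all experiments, the probability that $\mathcal B$ ever reaches $1/\alpha$ as exposure accumulates is at most $\alpha$.*

*(iii) Suppose that assumptions 1 and 3 hold, $\Delta>0$ and $N\epsilon^2/\ln\ln N\to\infty$. With the prior (16),*

$$
\ln\mathcal B=\tfrac12z^2\,(1+o_P(1)).
$$

*Moreover, any nonnegative statistic with mean at most one under every common halo has logarithm at most $\frac12z^2(1+o_P(1))$.*

*Proof of (i) and (ii).* At fixed $G$, the likelihood ratio of the two models is

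$$
\mathcal B_\varphi\,\exp\Big[-N\!\int G(dv)\!\int\varphi(x)H(x,v)\,dx\Big].
$$

The exponential is at least one, and equals one when Eq. (14) is saturated. Averaging over $\varpi$ and over the posterior of $G$ in the undistorted model gives (i).

Under $G$, the likelihood ratio is a martingale in $N$, and the exponential is nondecreasing in $N$. Hence $\mathcal B$ is a nonnegative supermartingale starting at one. Ville's inequality states that such a process reaches $1/\alpha$ with probability at most $\alpha$, which gives (ii). ∎

Part (iii) is proved in Appendix A.5. Table 1 compares the three tests.

| Statistic | Leading value | Exposure needed for a mismatch $\epsilon$ |
|---|---|---|
| $\ln\mathcal R$ | $\Omega-z^2/2$ | $3(2\omega/\Delta)^{3/2}\,\epsilon^{-3}\ln(1/\epsilon)$ |
| $\ln S$ | $\Omega/3-z^2/2$ | $3^{-3/2}$ times the above |
| $-\ln\mathcal B$ | $-z^2/2$ | any $N$ with $N\epsilon^2\gg\ln\ln N$ |

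*Table 1: Compatibility tests for ideal detectors as $\epsilon\to0$. Negative values indicate tension.*

### 6.3 Connection with classical hypothesis testing

By part (ii), $\min(1,1/\mathcal B)$ is a valid p-value for every halo and any number of events, with no need for simulations. If the particle parameters are unknown, the infimum of $\mathcal B$ over them remains valid, since it cannot exceed the value at the true parameters. By part (iii), $\mathcal B$ reproduces the $z^2/2$ that goodness of fit measures in Eq. (11).

As a small example, we take the event totals of CDMS-Si and XENON100 with backgrounds fixed at their central values. These are three events on $0.62$ expected, and two on $1.0$ [1, 21]. Let $\varphi=u\ge0$ in silicon and $\varphi=-u'\in(-1,0]$ in xenon. Then

$$
\ln\mathcal B_\varphi=3\ln(1+u)-0.62\,u+2\ln(1-u')+u'\le2.35 .
$$

The last two terms are nonpositive in sum, and the first two peak at $1+u=3/0.62$. These totals can therefore give at most weak evidence through $\mathcal B$, however sensitive the xenon detector is. This agrees with the cautious verdict of [1].

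## 7. Conclusions and perspectives

We have extended the Bayesian comparison of direct searches from parametric halos to all velocity distributions. The evidence remains exactly computable, and its Occam factor obeys the sharp law of Eq. (8). Two consequences follow. A single target can yield decisive odds between scenarios that it cannot distinguish, unless the prior is matched in recoil energy. In addition, the range of discrepancies missed by the evidence ratio and the suspiciousness, measured in standard deviations, widens as data accumulate. The Bayes factor of Eq. (15) removes this second problem and attains the optimal leading behavior.

Equation (6) and parts (i) and (ii) of Theorem 4 hold for any resolution and event count. The asymptotic results assume ideal detectors and smooth halos, and Theorem 3 holds at fixed particle parameters. Backgrounds are known throughout. We expect the asymptotic laws to apply while the step width $1/\nu$ exceeds the resolution, but we have not proved this. Apart from Sec. 6.3, we have not reanalyzed experimental data. A treatment of finite resolution and an application to current event lists are the natural next steps.

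## Appendix A. Proofs

Write $\ell(\eta)=\ln(\mathcal L(\eta)/\mathcal L_*)=\sum_k\ell_k(\eta)$ and $\lambda_k=b_k+w_k\eta_k$. The mean of $\ell$ over the data is $-N\mathcal K(\eta)$, where $\mathcal K=\sum_k\mathcal K_k$ and

$$
\mathcal K_k(\eta)=\int_{V_k}q_k(v,\eta(v))\,dv,\qquad
q_k(v,y)=\lambda_k\ln\frac{\lambda_k}{b_k+w_ky}+w_k(y-\eta_k).
$$

Streams slower than $V$ play no role and are discarded. We fix a small $\tau>0$ and a level $Y>\max\eta_0+2$, and take $N$ large. The constants $c,C>0$ do not depend on $N$. In expressions of the form $C\tau$ they do not depend on $\tau$ or $Y$ either.

### A.1 Removing the faint streams

Let $u$ be the total weight of the streams with $y_j<N^{-2}$, and let $|a|$ be the total mass of $a$. The variable $u$ is independent of the other streams, and the Poisson representation gives

$$
\mathbb Eu\le|a|N^{-2},\qquad \ln\mathbb Ee^{su}\le2|a|sN^{-2}\quad(0\le s\le N^2).
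$$

Removing these streams changes $\ell$ by at most $C(n+N)u$, and $n=O_P(N)$. For fixed $\beta>0$, it therefore changes $\ln\mathbb Ee^{\beta\ell}$ by $O_P(1/N)$. One direction follows from Jensen's inequality and the other from the exponential bound.

Let $\mathbb E^>$ denote the average over the remaining streams. Their speeds form a Poisson process of intensity $\Lambda a$, with $\Lambda=\int_{N^{-2}}^\infty e^{-y}dy/y\le2\ln N+1$.

Let $\gamma$ be continuous on $V$ and constant above $V$, with $|\gamma|\le1/6$. We will prove

$$
\Psi(\beta,\gamma)\equiv\ln\mathbb E^>\Big[e^{\beta\ell}N^{\sum_j\gamma(v_j)}\Big]
=-\beta^{1/3}\frac{\ln N}{2}\int(1-3\gamma)^{2/3}\nu\,dv-\frac{\beta z^2}{2}+o_P(T). \tag{A.1}
$$

### A.2 Controlling the fluctuations

We use the level-set and peeling arguments of cube-root asymptotics [22]. Fix $k$, write $V_k=[v_-,v_+]$, and let $n_k$ be the counting measure of the events.

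Let $x_y(\eta)$ be the right end of $\{v\in V_k:\eta(v)>y\}$, equal to $v_-$ if this set is empty. Put $x_y^*=x_y(\eta_k)$ and $s_y=w_k/(b_k+w_ky)$. Integrating the derivative of $\ln(b_k+w_ky)$ over $y$ gives

$$
\ell_k(\eta)=\int_0^\infty dy\int_{x_y^*}^{x_y(\eta)}\big(s_y\,dn_k-Nw_k\,dv\big). \tag{A.2}
$$

Whether an end point is included does not affect the suprema below. With upper limit $x$, the inner integral equals $U_y(x)-ND_y(x)$, where

$$
U_y(x)=\int_{x_y^*}^xs_y\,(dn_k-N\lambda_k\,dv),\qquad
D_y(x)=\int_{x_y^*}^xs_yw_k\,(y-\eta_k)\,dv .
$$

In particular, $\mathcal K_k(\eta)=\int D_y(x_y(\eta))\,dy$.

Since $\eta_k'\le-c$, we have $D_y(x)\ge c(x-x_y^*)^2$ for $y\le Y$. The process $U_y$ is a martingale on each side of $x_y^*$. Let $Q_j$ be the supremum of $|U_y|$ over $|x-x_y^*|\le2^jN^{-1/3}$. Doob's inequality bounds its second moment over the data by $C2^jN^{2/3}$.

Split the range of $x$ into these dyadic shells and use $(Q-t)_+\le Q^2/(4t)$. The mean of $\sup_x(|U_y|-\tau ND_y)$ is then at most

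$$
CN^{1/3}+\sum_{j\ge1}\frac{C2^jN^{2/3}}{\tau4^jN^{1/3}}=O(N^{1/3}).
$$

Integrating over $y\le Y$ and summing over $k$ gives a variable $\Xi=O_P(N^{1/3})$ such that

$$
|\ell(\eta)+N\mathcal K(\eta)|\le\tau N\mathcal K(\eta)+\Xi\qquad\text{for all nonincreasing }0\le\eta\le Y. \tag{A.3}
$$

It remains to treat the levels $y>Y$, for which $x_y^*=v_-$. The events are dominated by a homogeneous Poisson process of rate $CN$, whose count per unit length is a reverse martingale. By the maximal inequality, with probability at least $1-C/Y$,

$$
n_k([v_-,x])\le Y\,(\min w_k)\,N(x-v_-)\quad\text{for all }x\text{ and }k .
$$

On this event the inner integral in Eq. (A.2) is nonpositive for $y>Y$, because $s_y\le1/y$. Hence

$$
\ell(\eta)\le\ell(\min(\eta,Y))\qquad\text{for all nonincreasing }\eta\ge0. \tag{A.4}
$$

### A.3 The prior average

**Quadratic bounds.** Put $\bar\eta=\eta_0+\epsilon\bar d$. Each $q_k$ is convex in $y$ and has its minimum, zero, at $\eta_k$. Its second derivative tends uniformly to $I_k$ as $y\to\eta_0$ and $\epsilon\to0$. Completing the square, we find a small $r\in(0,1)$ such that

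$$
\sum_kq_k(v,y)\ge\frac{1-\tau}{2}\Big[I\min\{(y-\bar\eta)^2,r^2\}+\epsilon^2\sum_kI_k(d_k-\bar d)^2\Big]. \tag{A.5}
$$

This holds first for $|y-\bar\eta|\le r$. It extends to all $y\ge0$ because each $q_k$ increases away from that interval. For $|y-\bar\eta|\le r$, the reverse inequality holds with $1+\tau$ in place of $1-\tau$. Replacing $y$ by $\min(y,Y)$ does not change the right-hand side.

Divide $V$ into finitely many blocks of lengths $l_i$, independent of $N$, whose end points include those of the windows. Choose them so short that $l_i\max|\eta_0'|\le r$, and that $I$, $|\eta_0'|$ and $1-3\gamma$ vary by a factor at most $1+\tau$ inside each block. Let $I_i$ and $g_i$ be the infima of $I$ and $|\eta_0'|$ inside block $i$, and let $\gamma_i$ be the maximum of $\gamma$ there. Define

$$
A_i=\frac{\beta NI_ig_i^2l_i^3}{24},\qquad p_i=\frac{1-3\gamma_i}{3}\ln N .
$$

The function $A_i/u^2+p_iu$ is minimal at $u=(2A_i/p_i)^{1/3}$. Summing the minima gives

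$$
\sum_i\frac{3}{2^{2/3}}A_i^{1/3}p_i^{2/3}=(1+O(\tau))\,\beta^{1/3}\frac{\ln N}{2}\int(1-3\gamma)^{2/3}\nu\,dv. \tag{A.6}
$$

**Upper bound.** If block $i$ contains $j$ streams, $\eta$ takes at most $j+1$ values there. Inside the block, $\bar\eta$ is monotone with $|\bar\eta'|\ge g\equiv(1-\tau)g_i$. The set where $|\eta-\bar\eta|\le t$ therefore has length at most $2(j+1)t/g$. Consequently

$$
\int_{\text{block}}\min\{(\eta-\bar\eta)^2,r^2\}\,dv\ge\int_0^r2t\Big(l_i-\frac{2(j+1)t}{g}\Big)_+dt=\frac{g^2l_i^3}{12(j+1)^2}.
$$

The numbers of streams in different blocks are independent Poisson variables with means at most $C\Lambda$. Equations (A.3)–(A.5) thus give

$$
e^{\Psi}\le e^{\beta\Xi-(1-\tau)^2\beta z^2/2+C\Lambda N^{1/6}}\prod_i\sum_{j\ge0}\frac{(C\Lambda N^{\gamma_i})^j}{j!}\,e^{-(1-\tau)^4A_i/(j+1)^2}.
$$

The term $C\Lambda N^{1/6}$ accounts for the streams above $V$.

Set $s_i=N^{1/3-\gamma_i}/\ln^2N$, and insert $s_i^{j}\,s_i\,s_i^{-(j+1)}=1$ in the $i$-th sum. That sum is at most

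$$
s_i\,\exp\big(C\Lambda N^{\gamma_i}s_i\big)\,\exp\Big(-\min_{u>0}\big[(1-\tau)^4A_i/u^2+u\ln s_i\big]\Big).
$$

The first two factors are $e^{o(T)}$, and $\ln s_i=(1+o(1))p_i$. With Eq. (A.6), this proves the upper bound in Eq. (A.1) up to $C\tau T$.

**Lower bound.** Choose $d\in C^1(V)$ with $\int I(d-\bar d)^2\,dv\le\tau^2$, and put $\tilde\eta=\eta_0+\epsilon d$. Divide block $i$ into $u_i=\lceil(2A_i/p_i)^{1/3}\rceil$ equal cells. Their lengths are of order $h=(\ln N/N)^{1/3}$. Consider the configurations in which:

- one stream lies within $h/\ln N$ of each interior cell boundary;
- one stream lies above $V$, and there are no others;
- each plateau of $\eta$ is within $h/\ln N$ of the value of $\tilde\eta$ at the center of its cell.

The weights of the interior streams are of order $h$. We integrate over the streams successively, starting from the fastest. Each interior stream contributes at least $ch/\ln N$ from its speed and $c/\ln N$ from its weight. The product is $N^{-1/3+o(1)}$. The stream above $V$ and the void probability $e^{-\Lambda|a|}$ contribute $N^{-O(1)}$. Including the factor $N^{\sum_j\gamma(v_j)}$, these configurations have total weight at least $\exp[-(1+C\tau)\sum_ip_iu_i]$.

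The allowed displacements change $\eta$ by $O(h/\sqrt{\ln N})$ in $L^2$. Summing the quadratic error over the cells therefore gives

$$
\frac{\beta N}{2}\int I(\eta-\tilde\eta)^2\,dv\le(1+C\tau)\sum_i\frac{A_i}{u_i^2}.
$$

We also have

$$
\int I(\eta-\bar\eta)^2\,dv\le(1+\tau)\int I(\eta-\tilde\eta)^2\,dv+2\tau\epsilon^2 .
$$

These configurations satisfy $\eta\le Y$ and $|\eta-\bar\eta|\le r$. Equation (A.3), the reverse of Eq. (A.5) and Eq. (A.6) give the lower bound in Eq. (A.1) up to $C\tau T$. Letting $N\to\infty$, and then $\tau\to0$ and $Y\to\infty$, proves Eq. (A.1).

### A.4 Proofs of Theorems 1 and 2

The first formula of Theorem 1 is Eq. (A.1) at $\beta=1$, $\gamma=0$.

The function $\beta\mapsto\ln\mathbb Ee^{\beta\ell}$ is convex, and its derivative at $\beta=1$ is $\langle\ell\rangle$. This derivative lies between the secant slopes over $[1-\tau,1]$ and $[1,1+\tau]$. By Eq. (A.1), both slopes equal $-F[I]/3-z^2/2+O(\tau)T+o_P(T)$. This proves the second formula.

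For the third, Eqs. (A.3)–(A.5) give $\sup\ell\le-(1-\tau)^2z^2/2+\Xi$. Conversely, the reverse of Eq. (A.5) gives

$$
N\mathcal K(\tilde\eta)\le z^2/2+C\tau N\epsilon^2, \tag{A.7}
$$

so that $\ell(\tilde\eta)\ge-z^2/2-C\tau N\epsilon^2-\Xi$. This completes Theorem 1.

For Theorem 2, treat all speeds above $V$ as a single point. Let $\zeta=\ln(\tilde a/a)$, using the ratio of masses at that point. The two truncated Poisson priors have density ratio $\exp[-\Lambda(|\tilde a|-|a|)+\sum_j\zeta(v_j)]$. Therefore

$$
\ln(\tilde Z/Z)=\phi(1)-\phi(0)+O_P(\ln N),\qquad
\phi(t)=\ln\mathbb E^>e^{\ell+t\sum_j\zeta(v_j)} .
$$

Take $\tau\max|\zeta|\le1/6$, so that $\phi(\pm\tau\ln N)=\Psi(1,\pm\tau\zeta)$. Since $\phi$ is convex, once $\tau\ln N\ge1$ we have

$$
\frac{\Psi(1,0)-\Psi(1,-\tau\zeta)}{\tau\ln N}\le\phi(1)-\phi(0)\le\frac{\Psi(1,\tau\zeta)-\Psi(1,0)}{\tau\ln N}.
$$

Use $(1-3\tau\zeta)^{2/3}=1-2\tau\zeta+O(\tau^2)$ in Eq. (A.1). Both bounds equal $\int\zeta\nu\,dv+[O(\tau)+o_P(1)](N/\ln N)^{1/3}$, which proves Eq. (9).

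Finally, $\phi(1)$ increases with $\zeta$, and a compact family of functions is covered by finitely many brackets of width $\tau$. This gives the uniformity. ∎

### A.5 Proof of Theorem 4(iii)

Put $\psi_k^*=I_k(d_k-\bar d)$, so that $\sum_k\psi_k^*=0$. Write $\epsilon=st$ with $t=2^{-i}$ and $s\in[1,2)$. There is a finite set of indices $j$, independent of $N$, such that some $\psi=\psi^{(j)}$ in it lies within $\tau$ of $s\psi^*$ in $L^2$.

For the corresponding $\varphi$ in Eq. (16), the mean of $\ln\mathcal B_\varphi$ is

$$
N\sum_k\int\big[\lambda_k\ln(1+\varphi_k)-\varphi_kb_k\big]dv
=N\sum_k\int\Big[t\psi_k\eta_k-\frac{t^2\psi_k^2}{2I_k}\Big]dv+o(N\epsilon^2).
$$

Since $\sum_k\psi_k=0$, we may replace $\eta_k$ by $\epsilon(d_k-\bar d)$. Completing the square, the mean becomes

$$
\frac{z^2}{2}-\frac N2\sum_k\int_{V_k}\frac{(t\psi_k-\epsilon\psi_k^*)^2}{I_k}\,dv+o(N\epsilon^2)\ge\frac{z^2}{2}-C\tau N\epsilon^2 .
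$$

The variance of $\ln\mathcal B_\varphi$ is $O(N\epsilon^2)$. The prior cost is $-\ln\varpi(\varphi)\le2\ln i+O(1)=O(\ln\ln N)$, which is $o(z^2)$. Chebyshev's inequality gives the lower bound on $\ln\mathcal B$.

For the upper bound, let $\mathcal E\ge0$ have mean at most one under the common halo $\tilde\eta$ of Appendix A.3. Then $\mathcal Ee^{\ell(\tilde\eta)}$ has mean at most one under the true distribution. By Markov's inequality, $\ln\mathcal E\le-\ell(\tilde\eta)+O_P(1)$. The variable $-\ell(\tilde\eta)$ has variance $O(N\epsilon^2)$, and its mean is bounded by Eq. (A.7). Letting $\tau\to0$ gives the upper bound, which applies in particular to $\mathcal E=\mathcal B$. ∎

## References

[1] C. Arina, Phys. Dark Univ. 5–6 (2014) 1, arXiv:1310.5718.

[2] P. J. Fox, J. Liu, N. Weiner, Phys. Rev. D 83 (2011) 103514.

[3] B. Feldstein, F. Kahlhoefer, arXiv:1409.5446.

[4] G. B. Gelmini, J.-H. Huh, S. J. Witte, JCAP 10 (2016) 029.

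[5] M. Maltoni, T. Schwetz, Phys. Rev. D 68 (2003) 033020.

[6] A. Fowlie, JCAP 10 (2017) 002.

[7] A. Fowlie, arXiv:1809.02323.

[8] G. Herrera, arXiv:2601.05332.

[9] F. Kahlhoefer, N. Reus, arXiv:2610.06159.

[10] M. Heikinheimo, S. Sassi, A. Stendahl, K. Tuominen, N. Zimmermann, arXiv:2611.04890.

[11] P. Marshall, N. Rajguru, A. Slosar, Phys. Rev. D 73 (2006) 067302.

[12] W. Handley, P. Lemos, Phys. Rev. D 100 (2019) 043504.

[13] R. L. Dykstra, P. Laud, Ann. Statist. 9 (1981) 356.

[14] A. Y. Lo, C.-S. Weng, Ann. Inst. Statist. Math. 41 (1989) 227.

[15] M.-W. Ho, Ann. Statist. 34 (2006) 820.

[16] J.-B. Salomond, Electron. J. Stat. 8 (2014) 1380.

[17] S. Donnet, V. Rivoirard, J. Rousseau, C. Scricciolo, arXiv:1407.6033.

[18] A. Hairault, C. P. Robert, J. Rousseau, arXiv:2205.05416.

[19] A. Goldenshluger, A. Juditsky, A. Nemirovski, Electron. J. Stat. 9 (2015) 1645.

[20] P. Grünwald, R. de Heide, W. Koolen, arXiv:1906.07801; A. Ramdas, P. Grünwald, V. Vovk, G. Shafer, arXiv:2210.01948.

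[21] E. Aprile et al. (XENON100), Phys. Rev. Lett. 109 (2012) 181301; R. Agnese et al. (CDMS), Phys. Rev. Lett. 111 (2013) 251301.

[22] P. Groeneboom, in Proc. Berkeley Conf. in Honor of J. Neyman and J. Kiefer, vol. II (1985) 539; J. Kim, D. Pollard, Ann. Statist. 18 (1990) 191.
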